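\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{prf}[1][Proof]{\par\smallskip\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\newenvironment{dfn}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact boundary of global stability, chaos and hidden attractor\\
in the Lorenz-like system of rotating fluid convection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Glukhovsky--Dolzhansky model of convection in a rotating cavity is studied
analytically for Prandtl numbers $\sigma>1$. Its behavior is governed by the number
$a_0(\sigma-1)^2$, where $a_0$ is a parameter independent of the heating.
If this number is at least one, then at {\it every} Rayleigh number $R$ all trajectories
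tend to equilibria. If it is less than one, then at {\it every sufficiently large} $R$
the system has a stable cycle and a chaotic invariant set with topological entropy
at least $c\sqrt{R/\ln R}$. If it is slightly less than one, then at every sufficiently
large $R$ the cycle is a {\it hidden} attractor, and the chaotic set also cannot be
reached from the neighborhoods of equilibria. The proofs use no computer.
\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous fluid that fills a rotating ellipsoidal cavity and is heated
horizontally. Glukhovsky and Dolzhansky \cite{GD} reduced this problem to a three-mode
model, which after scaling takes the form
\begin{equation}\label{GD}
 \dot x=-\sigma x+z+a_0yz,\qquad \dot y=R-y-xz,\qquad \dot z=-z+xy .
\end{equation}
Here $\sigma$ is the Prandtl number, $R>0$ is proportional to the Rayleigh number, and
$a_0>0$ depends on the fluid, the cavity and the rotation, but not on the heating.
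The substitution
$(x,y,z)\to\bigl(x,\,R-\frac{\sigma z}{a_0R+1},\,\frac{\sigma y}{a_0R+1}\bigr)$
gives the Lorenz-like system
\begin{equation}\label{LL}
 \dot x=\sigma(y-x)-ayz,\qquad \dot y=rx-y-xz,\qquad \dot z=-z+xy,
\end{equation}
where
\[
 a=\frac{a_0\sigma^2}{(a_0R+1)^2},\qquad r=\frac R\sigma(a_0R+1),\qquad
 a_0=\frac{a}{(\sigma-ar)^2}.
\]

For $\sigma=4$ and particular values of $a$ and $r$, Leonov, Kuznetsov and Mokaev
\cite{LKM} found numerically a homoclinic orbit, a self-excited chaotic attractor and a
hidden attractor of system \eqref{LL}. In \cite{CKLM} this hidden attractor was joined
by numerical continuation to that of the Rabinovich system. Homoclinic orbits were then
obtained analytically by the Fishing principle \cite{Leonov15,LKMrev}. The Lyapunov
dimension was estimated in \cite{LB,KLM}, where one also finds conditions for convergence
to equilibria; those conditions bound $r$ from above. Integrability and local bifurcations
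were studied in \cite{Jiao}. In these works the chaotic regimes and hidden attractors are
observed numerically, and the question of which pairs $(\sigma,a_0)$ admit oscillations at
all is left open.

In what follows $\sigma>1$, as in the classical scenario of transition to chaos. A system
is called {\it globally stable} if each of its solutions tends to an equilibrium.
It will be shown that
\begin{equation}\label{crit}
 \text{system \eqref{GD} is globally stable for all } R>0
 \quad\Longleftrightarrow\quad a_0(\sigma-1)^2\ge1 .
\end{equation}
Sufficiency is proved in Sec.~\ref{sec:stab}. In Sec.~\ref{sec:chaos} it is shown that,
whenever $a_0(\sigma-1)^2<1$, a chaotic set and a stable cycle exist for all large $R$.
In Sec.~\ref{sec:hidden} they are shown to be hidden near the boundary
$a_0(\sigma-1)^2=1$.

For the Lorenz system, stable cycles at large Rayleigh numbers are known from averaging
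\cite{Robbins,Sparrow,ORWL}. The cycle obtained below lies in a different asymptotic
regime and has amplitude of order $\sqrt{R\ln R}$. The replacement of a trajectory by a
sequence of pulses is in the spirit of \cite{FM}, and the Toda oscillator that describes
one pulse is familiar from laser equations \cite{OP}. Chaos is deduced by the standard
argument of stretching along paths \cite{KY,PZ}.

\section{\label{sec:stab}Global stability of the Lorenz-like system}

\subsection{Change of variables and equilibria}

Let us put
\[
 s=\frac{\sigma+1}2,\quad n=\frac{\sigma-1}2,\quad m=\frac1{2\sqrt{a_0}},\quad
 p=m+n,\quad q=m-n,\quad \rho=m+\sqrt{a_0}\,R .
\]
In the variables $u=(x+\sqrt{a_0}\,z)/2$, $v=(x-\sqrt{a_0}\,z)/2$, $w=m+\sqrt{a_0}\,y$
system \eqref{GD} becomes
\begin{equation}\label{sys}
 \dot u=(w-s)u-pv,\qquad \dot v=-(w+s)v+qu,\qquad \dot w=\rho-w-u^2+v^2 .
\end{equation}
Here $p>|q|$, and the condition $a_0(\sigma-1)^2\ge1$ means that $q\le0$.
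The system has the symmetry $(u,v,w)\to(-u,-v,w)$ and the divergence $-(\sigma+2)$.
For $E=(u^2+v^2+w^2)/2$ one has
\[
 \dot E=\rho w-w^2-s(u^2+v^2)-2nuv\le\rho\sqrt{2E}-2E,
\]
so all solutions are bounded for $t\ge0$. Note also that
\begin{equation}\label{uv}
 \frac{d}{dt}(uv)=-2s\,uv+qu^2-pv^2 .
\end{equation}

Denote
\[
 w_*=\sqrt{\sigma+m^2}=\sqrt{s^2+pq},\qquad
 \theta=\frac{q}{w_*+s}=\frac{w_*-s}{p}\in(-1,1).
\]
Since $\rho^2-m^2=\sigma r$, the inequality $r>1$ is equivalent to $\rho>w_*$.
In this case the equilibria are
\[
 S_0=(0,0,\rho),\qquad S_{1,2}=(\pm u_*,\pm\theta u_*,w_*),\qquad
 u_*^2=\frac{\rho-w_*}{1-\theta^2},
\]
and $S_0$ is a saddle with two outgoing separatrices.

Consider the function
\[
 \cL_0=\frac{(w-w_*)^2+u^2+v^2}{2}-\frac m{w_*}\,uv,
\]
which is positive definite in $(u,v,w-w_*)$ because $m<w_*$. Its derivative equals
\[
 (w-w_*)(\rho-w)-\frac1{w_*}
 \bigl[(sw_*-mn-\sigma)u^2+2(nw_*-sm)uv+(sw_*-mn+\sigma)v^2\bigr].
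\]
By $s^2-n^2=\sigma=w_*^2-m^2$, the form in brackets has zero discriminant. Its null
direction is $v=\theta u$, since $\dot\cL_0$ vanishes at $S_1$. Thus
\begin{equation}\label{L0}
 \dot\cL_0=-(w-w_*)^2-\kappa(v-\theta u)^2+(\rho-w_*)(w-w_*),\qquad
 \kappa=\frac{sw_*-mn+\sigma}{w_*}>0 .
\end{equation}
Similar identities are used to bound time averages in the Lorenz system (see
\cite{Goluskin}). Below, the last term of \eqref{L0} is removed by means of logarithms.

\subsection{Convergence to equilibria}

\begin{thm}\label{T1}
If $\sigma>1$ and $a_0(\sigma-1)^2\ge1$, then system \eqref{GD} is globally stable for
every $R>0$.
\end{thm}

\begin{prf}
For $r\le1$ the derivative of $x^2/\sigma+y^2+(1+a/\sigma)z^2$ along \eqref{LL} is
\[
 -2\bigl[x^2-(1+r)xy+y^2+(1+a/\sigma)z^2\bigr]\le0,
\]
and LaSalle's principle gives convergence to the origin. So let $\rho>w_*$.

Since $q\le0$, one has $w_*\le s$, and the quadrant
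\[
 Q=\{u>0>v\}
\]
is positively invariant by \eqref{uv}. In $Q$ put
\[
 \cL_1=\cL_0-c_+\ln u-c_-\ln|v|,\qquad
 c_\pm=\frac{(\rho-w_*)(s\pm w_*)}{2w_*}\ge0 .
\]
Using the inequality of arithmetic and geometric means and $p|q|=s^2-w_*^2$, one obtains
\begin{align*}
 \frac{d}{dt}\bigl(c_+\ln u+c_-\ln|v|\bigr)
 &=(c_+-c_-)w-(c_++c_-)s+c_+p\frac{|v|}{u}+c_-|q|\frac{u}{|v|}\\
 &\ge(\rho-w_*)\Bigl(w-\frac{s^2}{w_*}+\frac{s^2-w_*^2}{w_*}\Bigr)
 =(\rho-w_*)(w-w_*).
\end{align*}
Hence, by \eqref{L0},
\[
 \dot\cL_1\le-(w-w_*)^2-\kappa(v-\theta u)^2 .
\]
For $q=0$ one has $c_-=0$, and this inequality holds on the larger set $\{u>0\ge v\}$.
The logarithmic terms keep a bounded solution away from $u=0$ and, if $q<0$, from $v=0$.
By LaSalle's principle its $\omega$-limit set lies on the ray $w=w_*$, $v=\theta u$, $u>0$,
where $\dot w=0$ only at $S_1$. Therefore, by symmetry, every solution with $uv<0$ at some
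moment tends to $S_1$ or $S_2$.

It remains to consider solutions with $uv\ge0$ for all $t\ge0$. For them \eqref{uv} gives
\[
 \int_0^\infty e^{2st}\bigl(|q|u^2+pv^2\bigr)\,dt\le u(0)v(0).
\]
The derivatives $\dot u,\dot v$ are bounded, so for $q<0$ one gets $u,v\to0$, and then
$w\to\rho$. For $q=0$ one gets $v\to0$, and the $\omega$-limit set lies in the invariant
plane $v=0$. If it contains a point with $u\ne0$, then by the above it contains $S_1$ or
$S_2$. These equilibria have the characteristic polynomial
$(\lambda+2s)\bigl(\lambda^2+\lambda+2(\rho-s)\bigr)$ and are asymptotically stable, so the
solution tends to one of them. Otherwise $u\to0$, and the solution tends to $S_0$.
\end{prf}

For example, for the values $\sigma=4$, $a=0.0052$ considered in \cite{LKM},
Theorem~\ref{T1} rules out all oscillations, hidden or not, for $727.7\le r\le769.2$.

\section{\label{sec:chaos}Chaotic set and stable cycle in the Lorenz-like system}

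Now let $\sigma>1$ and $a_0<(\sigma-1)^{-2}$ be fixed, so that $0<q<p$, and let
$\rho\to\infty$. The letters $c,C$ denote positive constants independent of $\rho$, which
may change from line to line.

\subsection{Analysis of a single pulse}

For a large number $\Lambda$, to be chosen later, put
\[
 (u,v,w)=\Lambda\,(U,V,W),\quad \tau=\Lambda t,\quad
 \eps=\Lambda^{-1},\quad L=\ln\Lambda,\quad \delta=\rho\Lambda^{-2}.
\]
With the prime denoting $d/d\tau$, system \eqref{sys} reads
\begin{equation}\label{sc}
 U'=WU-\eps(sU+pV),\quad V'=-WV-\eps(sV-qU),\quad W'=\delta-\eps W-U^2+V^2 .
\end{equation}
Let us introduce the functions
\[
 J=\frac{UV}{\eps},\qquad
 H_u=\frac{U^2+V^2+W^2}2-\delta\ln|U|,\qquad
 H_v=\frac{U^2+V^2+W^2}2+\delta\ln|V| .
\]
In the cone $|V|\le|U|$, as long as $U,W,J$ are bounded, one has $V^2\le|UV|=O(\eps)$ and
\begin{equation}\label{cone}
\begin{gathered}
 H_u'=O(\eps),\qquad J'=qU^2+O(\eps),\qquad (\ln|U|)'=W+O(\eps),\\
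 (U^2-V^2)'=(2W+O(\eps))(U^2+V^2).
\end{gathered}
\end{equation}
The substitution
\begin{equation}\label{refl}
 (U,V,W,\delta,p,q)\to(V,U,-W,-\delta,-q,-p)
\end{equation}
preserves \eqref{sc} and $J$, and interchanges $H_u$ and $H_v$. For this reason the next two
lemmas are stated for arbitrary fixed real $p,q$ and for either sign of $\delta$.

\begin{lem}\label{pulse}
Fix $D>1/2$ and $0<c_0<C_0$. Let $|\delta|L\le1$, and let a solution of \eqref{sc} start at
$\tau=0$ from a point where
\[
 |V|\le|U|,\quad \eps^D<|U|\le\eps^{1/4},\quad W>0,\quad |J|\le C_0,\quad
 c_0+D\max(\delta L,0)\le H_u\le C_0 .
\]
Let $\tau_e$ be the first positive time at which $|V|=|U|$ or $|U|=\eps^D$. Then for small
$\eps$ the time $\tau_e$ is $O(L)$ and depends continuously on the initial point,
$W(\tau_e)<0$, and uniformly
\[
 H_u(\tau_e)=H_u(0)+O(\eps L),\qquad J(\tau_e)=J(0)+2q\sqrt{2H_u(0)}+o(1).
\]
\end{lem}

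\begin{prf}
Put $H=H_u(0)$. Consider the solution as long as $\tau\le\min(\tau_e,L^2)$,
$|H_u-H|\le c_0/2$ and $|J|\le C_0+2|q|\sqrt{2C_0}+1$. The identity
\[
 U^2+V^2+W^2=2H_u+2\delta\ln|U|
\]
shows that $U,V,W$ are bounded, so \eqref{cone} applies. It also shows that $W^2\ge c_0/2$
whenever $|U|\le\mu$, where $\mu$ is any fixed small number. The motion has three stages.

While $|U|\le\mu$, one has $W\ge\sqrt{c_0/2}$. By \eqref{cone} the solution moves into the
cone and $|U|$ grows exponentially. It reaches $\mu$ in time $O(L)$, and
$\int U^2d\tau\le C\mu^2$ over this stage.

At that moment $V=O(\eps)$ and $U^2+W^2=2H+o(1)$. By continuous dependence, for a bounded
time the solution follows the arc $U^2+W^2=2H$ of the limit system $U'=WU$, $W'=-U^2$,
$V=0$. It returns to $|U|=\mu$ with $W<0$, and
$\int U^2d\tau=2\sqrt{2H-\mu^2}+o(1)$ over this stage.

After that $W\le-\sqrt{c_0/2}$ and $|U|$ decreases exponentially, so again
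$\int U^2d\tau\le C\mu^2$. In time $O(L)$ the solution reaches one of the surfaces
$|V|=|U|$, $|U|=\eps^D$. By \eqref{cone} it is transversal to both, so $\tau_e$ is
continuous.

Integration of \eqref{cone} shows that the temporary restrictions on $\tau$, $H_u$ and $J$
are never attained. It also gives the stated formulas, since $\mu$ is arbitrarily small.
\end{prf}

The arc described in Lemma~\ref{pulse} will be called a {\it $u$-pulse}. By \eqref{refl},
for $\delta>0$ there are also {\it $v$-pulses}. They start in the cone $|U|\le|V|$ with
$W<0$ and $c_0\le H_v\le C_0$, and end with $W>0$. They change $H_v$ by $O(\eps L)$ and $J$
by $-2p\sqrt{2H_v}+o(1)$.

Let us define the sections $\Sigma_\pm=\{|U|=|V|\ne0,\ \pm W>0\}$ and the {\it level} $\ell$
of a point by $\max(|U|,|V|)=\eps^\ell$. On $\Sigma_\pm$ one has
\begin{equation}\label{junc}
 |J|=\eps^{2\ell-1},\qquad H_u-H_v=2\ell\,\delta L=\delta L-\delta\ln|J| .
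\end{equation}
A pulse that ends at the level $\ell=D$ has $|J|\le\eps^{2D-1}=o(1)$ at its end. Thus, if
the terminal value of $J$ is bounded away from zero, the pulse ends on $\Sigma_\pm$ at the
level $\ell=1/2+o(1)$, and a pulse of the other type can start there. Such a junction will
be called {\it regular}.

\begin{lem}\label{C1}
Let $|\delta|L=1$. Let the initial point of a $u$-pulse vary in one component of
$\Sigma_+$, with $(J,H)=(J,H_u)$ in a fixed compact set on which the bounds of
Lemma~\ref{pulse} hold, $J\ne0$ and $J+2q\sqrt{2H}\ne0$. Then the terminal values satisfy
\[
 \hat J=J+2q\sqrt{2H}+o(1),\qquad \hat H=H+O(\eps^{1/2})
\]
in the $C^1$ norm with respect to $(J,H)$.
\end{lem}

\begin{prf}
For $\varphi=\ln|U|$ system \eqref{sc} takes the form
\[
 \varphi'=W+f_1,\qquad W'=\delta-e^{2\varphi}+f_2,\qquad J'=qe^{2\varphi}+f_3,
\]
where
\[
 f_1=-\eps s-p\eps^2Je^{-2\varphi},\quad f_2=-\eps W+\eps^2J^2e^{-2\varphi},\quad
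 f_3=-2s\eps J-p\eps^2J^2e^{-2\varphi}.
\]
Along the pulse, prolonged by one unit of time, $e^{2\varphi}\ge c\eps$ and
$\int e^{2\varphi}d\tau=O(1)$. Hence the $f_i$ and their first derivatives are $O(\eps)$ in
a unit neighborhood of this arc.

Let us compare the system with the truncated one, in which $f_i=0$. In the norm
$L^{-1/2}|\varphi|+|W|+|J|$ the truncated Jacobian matrix is bounded by
$L^{-1/2}+CL^{1/2}e^{2\varphi}$, and the integral of this bound is $O(\sqrt L)$. By
Gronwall's inequality, solutions of the two systems with the same initial point differ by
$\eps e^{O(\sqrt L)}$, and so do their derivatives with respect to that point. The terminal
section $2\varphi-\ln|J|+L=0$ is crossed with speed $|2W+O(\eps)|\ge c$. Therefore the two
transition maps differ in $C^1$ by $\eps e^{O(\sqrt L)}=O(\eps^{1/2})$.

The truncated system conserves $h=(W^2+e^{2\varphi})/2-\delta\varphi$, and on the sections
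$H=h+\eps|J|/2$. It remains to study $\hat J-J=q\int e^{2\varphi}d\tau$. Let us count time
from the maximum of $\varphi$, so that $\varphi$ depends only on $\tau$, $h$ and $\delta$.
As in Lemma~\ref{pulse}, $e^{2\varphi}\le Ce^{-c|\tau|}$ on the pulse. The function
$\psi=\partial_h\varphi$ solves $\psi''=-2e^{2\varphi}\psi$ with bounded initial data, whence
$|\psi|\le C(1+|\tau|)$. The limits of integration thus have derivatives $O(L)$, and at
these limits the integrand is $O(\eps)$. On bounded time intervals $e^{2\varphi}$ tends to
$2h\cosh^{-2}(\sqrt{2h}\,\tau)$ as $\delta\to0$, together with its derivative in $h$. By
dominated convergence the integral tends to $2\sqrt{2h}$ in $C^1$.
\end{prf}

In the rest of this section $\Lambda$ is the large root of $\Lambda^2=\rho\ln\Lambda$. Then
$\delta L=1$ and $L\sim\frac12\ln\rho$, and $H_u-H_v=1+o(1)$ at every regular junction.

\subsection{Chaotic invariant set}

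\begin{thm}\label{T2}
Let $\sigma>1$ and $a_0(\sigma-1)^2<1$. For every sufficiently large $R$, system \eqref{GD}
has a compact invariant set $\mathcal K$ without equilibria, whose Poincar\'e map is
semiconjugate to the full shift on four symbols. The topological entropy of the flow
satisfies
\[
 h_{\rm top}(\mathcal K)\ge c\sqrt{R/\ln R},\qquad c=c(\sigma,a_0)>0 .
\]
\end{thm}

The idea is to build two chains of pulses, each of which leads from $J\approx0$ back to
$J\approx0$. At the end of each chain the sign of $J$ can be chosen freely.

\begin{prf}
Fix an integer $k\ge1$ with $(k+1)q<kp$ and put
\[
 g_1(h)=2(k+1)q\sqrt{2h}-2kp\sqrt{2h-2},\qquad g_2(h)=2q\sqrt{2h}-4p\sqrt{2h-2}.
\]
The ratio $(h-1)/h$ increases from $0$ to $1$ on $(1,\infty)$. Hence $g_i$ has a unique zero
$h_i>1$, it changes sign there, and $h_1>h_2$. Put
\[
 \ell_0=\frac{1+h_1-h_2}{2}>\frac12 .
\]
For a fixed small $d>0$ with $\ell_0-d>1/2$, consider the compact sets
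\begin{align*}
 \mathcal A&=\{X\in\Sigma_+:\ |\ell-\ell_0|\le d,\ |H_v-(h_2-1)|\le d\},\\
 \mathcal B&=\{X\in\Sigma_-:\ |\ell-\ell_0|\le d,\ |H_u-h_1|\le d\}.
\end{align*}
Each consists of four rectangles, labeled by the signs of $U$ and $V$. On them $J\neq0$ and
$J=o(1)$. Let us call a path in $\mathcal A$ or $\mathcal B$ {\it crossing} if its ends have
the levels $\ell_0-d$ and $\ell_0+d$.

{\it First chain.} For $X\in\mathcal A$ put $h=H_u(X)$. By \eqref{junc},
\[
 h-h_1=(H_v-h_2+1)+2(\ell-\ell_0).
\]
So $|h-h_1|\le3d$, and at the ends of a crossing path $h\le h_1-d$ and $h\ge h_1+d$,
respectively. Let us follow $X$ through $k+1$ $u$-pulses alternating with $k$ $v$-pulses,
taking $D=\ell_0+2d$. This $D$ is admissible for small $d$, because $h_1-\ell_0>1/2$.

As long as the junctions are regular, the $u$-pulses have $H_u=h+o(1)$ and the $v$-pulses
have $H_v=h-1+o(1)$. Up to $O(d)+o(1)$, the values of $J$ at the intermediate junctions are
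then
\[
 2q\sqrt{2h_1}\,(1-j/k)\quad(0\le j<k),\qquad -2q\sqrt{2h_1}\,j/k\quad(1\le j\le k).
\]
None of them is zero, so by induction all these junctions are regular if $d$ is small.
Hence the end $T_1X$ of the last pulse depends continuously on $X$, and at this point
\[
 H_u=h+o(1),\qquad J=g_1(h)+o(1).
\]

Take a crossing path in $\mathcal A$. At its two ends the values $J(T_1X)$ have opposite
signs and are bounded away from zero, so $\ell(T_1X)=1/2+o(1)<\ell_0-d$ there. At some
interior point $J(T_1X)=0$, which is possible only if $\ell(T_1X)=D>\ell_0+d$.

Move from either end of the path to the first point where $\ell(T_1X)=\ell_0+d$. Up to this
point $\ell(T_1X)<D$, so $T_1X\in\Sigma_-$ and $J(T_1X)$ keeps its sign. Retain the subpath
between this point and the last preceding point where $\ell(T_1X)=\ell_0-d$. On the subpath
$J(T_1X)=o(1)$. Hence $g_1(h)=o(1)$, $h=h_1+o(1)$, and $T_1X\in\mathcal B$.
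Thus every crossing path in $\mathcal A$ has two subpaths that $T_1$ maps to crossing paths
in $\mathcal B$, one with $J>0$ and one with $J<0$.

{\it Second chain.} For $X\in\mathcal B$ put $h=H_v(X)+1$, so that
\[
 h-h_2=(H_u-h_1)-2(\ell-\ell_0).
\]
Let us follow $X$ through a $v$-pulse, a $u$-pulse and another $v$-pulse. Take $D=3/4$ for
the $u$-pulse and $D=\ell_0+2d$ for the $v$-pulses. The intermediate values of $J$ are close
to $\mp2p\sqrt{2h_2-2}\ne0$, so both junctions are regular. At the end point $T_2X$ one has
$H_v=h-1+o(1)$ and $J=g_2(h)+o(1)$. By the same argument, every crossing path in
$\mathcal B$ has two subpaths that $T_2$ maps to crossing paths in $\mathcal A$, with
opposite signs of $J$.

{\it Symbolic dynamics.} The set
$\{X\in\mathcal A:\ T_1X\in\mathcal B,\ T_2T_1X\in\mathcal A\}$ is compact. On it
$\Pi=T_2T_1$ is the first return map to $\mathcal A$, since the regular junctions have
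levels below $\ell_0-d$. Let $K$ be the maximal invariant set of $\Pi$ in this set, and let
$\mathcal K$ be the union of the trajectories through $K$. To $X\in K$ assign the sequence
of pairs
\[
 \bigl(\operatorname{sign}J(\Pi^jX),\ \operatorname{sign}J(T_1\Pi^jX)\bigr),\qquad j\in\mathbb Z .
\]
This coding is continuous. Nested subpaths realize every finite word, and by compactness
every two-sided sequence is realized. So $h_{\rm top}(\Pi|_K)\ge\ln4$. In the original time
the return takes at most $CL/\Lambda$. The variational principle and Abramov's formula give
\[
 h_{\rm top}(\mathcal K)\ge c\,\Lambda/L=c\sqrt{\rho/L},
\]
which is the required bound.
\end{prf}

Remark that, by Ruelle's inequality, $\mathcal K$ carries an ergodic measure with largest
Lyapunov exponent $\lambda_1\ge c\sqrt{R/\ln R}$. The other exponents are $0$ and
$-\lambda_1-\sigma-2$. Hence the Kaplan--Yorke dimension
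$2+\lambda_1/(\lambda_1+\sigma+2)$ of this measure tends to $3$ as $R\to\infty$.

\subsection{Stable cycle}

\begin{thm}\label{T3}
Let $\sigma>1$ and $a_0(\sigma-1)^2<1$. For every sufficiently large $R$, system \eqref{GD}
has a symmetric periodic orbit whose nontrivial multipliers lie inside the unit circle.
\end{thm}

\begin{prf}
Put
\[
 g(h)=2q\sqrt{2h}-2p\sqrt{2h-2},\qquad h_0=\frac{p^2}{p^2-q^2}>1,\qquad J_0=-q\sqrt{2h_0}.
\]
Then $g(h_0)=0$ and $dg/dh<0$. Take a point of $\Sigma_+$ with $U>0>V$ and with
$(J,h)=(J,H_u)$ near $(J_0,h_0)$. Let us follow it through a $u$-pulse and a $v$-pulse with
$D=3/4$. By Lemma~\ref{C1} and \eqref{junc}, the values $J_1$, $J_2$ of $J$ after these
pulses and the final value $\hat h$ of $H_u$ satisfy, in the $C^1$ norm,
\[
 J_1=J+2q\sqrt{2h}+o(1),\qquad J_2=J+g(h)+o(1),\qquad
 \hat h=h+\delta\ln\Bigl|\frac{J_1}{J_2}\Bigr|+O(\eps^{1/2}).
\]
Here $J_1>0>J_2$. Since $U$ keeps its sign in a $u$-pulse and $V$ in a $v$-pulse, the final
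point has $U<0<V$. Therefore a fixed point of the map $P:(J,h)\mapsto(J_2,\hat h)$ gives a
symmetric periodic orbit, and $P^2$ is its Poincar\'e map.

Since $\eps^{1/2}/\delta\to0$, the map $G=\bigl(J_2-J,\ (\hat h-h)/\delta\bigr)$ tends in
$C^1$ to
\[
 G_0(J,h)=\Bigl(g(h),\ \ln\Bigl|\frac{J+2q\sqrt{2h}}{J+g(h)}\Bigr|\Bigr).
\]
At $(J_0,h_0)$ one has $G_0=0$ and
$\det DG_0=-\frac{2}{|J_0|}\frac{dg}{dh}(h_0)>0$. So for large $\rho$ the map $G$ has a zero
near this point, with $\det DG>0$. It is a fixed point of $P$.

At this fixed point $DP=I+\operatorname{diag}(1,\delta)\,DG$. Hence
\[
 \det(I-DP)=\delta\det DG>0,\qquad \operatorname{tr}DP\to2 .
\]
By Liouville's formula $\det DP=e^{-(\sigma+2)T/2}\in(0,1)$, where $T$ is the period. Thus
the characteristic polynomial of $DP$ is positive at $1$ and at $-1$, and its constant term
lies in $(0,1)$. Both of its roots are therefore inside the unit circle.
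\end{prf}

Theorems \ref{T1}--\ref{T3} prove criterion \eqref{crit}.

\section{\label{sec:hidden}Hidden attractor near the boundary of global stability}

Let us recall the classification of Leonov and Kuznetsov.

\begin{dfn}\cite{LK,LKM}
An attractor is {\it hidden} if the equilibria have neighborhoods disjoint from its basin
of attraction. All other attractors are {\it self-excited}.
\end{dfn}

\begin{thm}\label{T4}
For every $\sigma>1$ there is $\bar a_0<(\sigma-1)^{-2}$ with the following property.
If $\bar a_0<a_0<(\sigma-1)^{-2}$ and $R\ge R_1(\sigma,a_0)$, then $S_{1,2}$ are
asymptotically stable and attract both separatrices of $S_0$. Every trajectory that starts
sufficiently close to an equilibrium tends to an equilibrium. In particular, the cycle of
Theorem~\ref{T3} is a hidden attractor, and none of these trajectories has limit points in
the chaotic set $\mathcal K$.
\end{thm}

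The separatrices start at distance of order $\rho$ from $S_{1,2}$. They will be followed
first down to distance of order $\sqrt\rho$, and then to the equilibria. In this section
$\sigma$ is fixed and $0<q\le n$. The constants $c,C$ are independent of both $q$ and
$\rho$, while the lower bound on $\rho$ may depend on $q$.

\subsection{Descent of the separatrices}

For $u>0$ put $\cL=\cL_0-(\rho-w_*)\ln(u/\sqrt\rho)$. By \eqref{L0},
\begin{equation}\label{Ldot}
 \dot\cL=-(w-w_*)^2-\kappa(v-\theta u)^2+(\rho-w_*)\,p\,\Bigl(\frac vu-\theta\Bigr).
\end{equation}
Now $\theta>0$, so in the quadrant $Q=\{u>0>v\}$ one has $\dot\cL\le-(\rho-w_*)p\theta<0$.
The function $\cL$ is bounded below and tends to $+\infty$ as $u\to0$. Hence every solution
leaves $Q$ in finite time, and it does so through $v=0$. The next lemma is used to show
that a separatrix cannot leave while $\cL$ is much larger than $\rho$. Denote $N=-uv$.

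\begin{lem}\label{ratio}
There are constants $\mu_0,M,C_1>0$, depending only on $\sigma$, such that for
$0<\mu\le\mu_0$, $\lambda=\ln(1/\mu)$ and large $\rho$ the following holds. Let a solution
in $Q$ have $N/\cL\ge\mu$ at some moment. Then, as long as
\begin{equation}\label{high}
 \cL\ge M(\rho\lambda+\mu^{-2}),
\end{equation}
it stays in $Q$ with $N/\cL>\mu/2$. If \eqref{high} holds for the time $C_1\mu\lambda$, then
$N/\cL\ge2\mu$ at some moment within this time. The constant $C_1$ does not change when
$\mu_0$ is decreased.
\end{lem}

\begin{prf}
Consider the part of $Q$ where \eqref{high} holds and $\mu/2\le N/\cL\le2\mu$. The constants
$c,C$ in this proof do not depend on $\mu$ or $M$, provided that $\mu_0$ is small and $M$
is large.

From $u^2\le2E$ one gets $\cL\ge cE-C\rho$. Thus
\begin{equation}\label{EL}
 E\le C\cL\qquad\text{whenever }\cL\ge\rho .
\end{equation}
Then $u^2\ge N^2/(2E)\ge c\mu^2\rho$. Hence $\cL\le\cL_0+2\rho\lambda\le\cL_0+2\cL/M$, and
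so $\cL\le CE$. For $\varphi=\frac12\ln(u/|v|)$ one has $e^{2|\varphi|}\le2E/N\le C/\mu$.
Together with \eqref{high}, these bounds give
\[
 |\varphi|\le\lambda,\qquad |w|\le C\sqrt{\cL}\le\frac{C\mu\cL}{\sqrt M}.
\]

Put $\gamma=n/(4\lambda)$ and
\[
 Z=N-mw+\gamma w\varphi .
\]
For large $M$ one has $|Z-N|\le\mu\cL/10$. From \eqref{sys} and \eqref{uv},
\[
 \dot Z=-2sN+n(u^2+v^2)-m(\rho-w)
 +\gamma\Bigl[w^2+w\,\frac{qu^2+pv^2}{2N}+\varphi\,(\rho-w-u^2+v^2)\Bigr].
\]
Here $\gamma|\varphi|\le n/4$, and $\gamma p|w|/(2N)\le n/4$ for large $M$. Therefore
\begin{align*}
 \dot Z&\ge\frac n2(u^2+v^2)+\gamma w^2-2sN-(m+n)(\rho+|w|)\\
 &\ge\frac{\cL}{\lambda}\Bigl(c-C\mu\lambda-\frac CM\Bigr)\ge\frac{c\,\cL}{2\lambda}
\end{align*}
for small $\mu_0$ and large $M$. Since $Z>0$ and $\dot\cL<0$, the ratio $Z/\cL$ grows at a
rate of at least $c/(2\lambda)$.

If $N/\cL$ fell from $\mu$ to $\mu/2$, then $Z/\cL$ would fall from at least $0.9\mu$ to at
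most $0.6\mu$, which is impossible. While $N/\cL\le2\mu$, one has $Z/\cL\le2.1\mu$. This
gives the bound on the time.
\end{prf}

\begin{lem}\label{descent}
There is $C_*=C_*(\sigma)$ such that, for each $q\in(0,n]$ and all large $\rho$, one of the
separatrices of $S_0$ contains a point with $u>0$, $v=0$ and $\cL\le C_*\rho$.
\end{lem}

\begin{prf}
Let us use system \eqref{sc} with $\Lambda=\rho$. Then $\delta=\eps$ and $S_0=(0,0,1)$.
On one separatrix, near $S_0$, the ratio $\xi=V/U$ lies in $(0,1)$ and $U>0$. This ratio
satisfies $\xi'=\eps(q+p\xi^2)-2W\xi$, so it stays in $(0,1)$ while $W\ge1/2$. During this
time $U'\ge U/4$, whence
\[
 |1-W|+|J|\le C\int_{-\infty}^\tau U^2d\tau\le CU^2 .
\]
So the separatrix reaches $U=\eps^{1/4}$ with $W=1+o(1)$, $J=o(1)$ and $H_u=1/2+o(1)$.

Now let us apply Lemma~\ref{pulse} repeatedly with $D=3/4$. Since $\delta L\to0$, at regular
junctions both $H_u$ and $H_v$ equal $1/2+o(1)$. Thus $J$ receives alternately the
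increments $2q+o(1)$ and $-2p+o(1)$. Its limit values $2q-4jn$ $(j\ge0)$ and $-4jn$
$(j\ge1)$ are nonzero, so the junctions are indeed regular. After any fixed number $i$ of
pairs of pulses, the separatrix or its symmetric image is at a point of $Q$ with
\[
 N=(4in+o(1))\rho,\qquad \cL=(1/2+o(1))\rho^2 .
\]
Let us count time from this point.

Put $\mu_j=2^{-j}\mu_0$ and $\lambda_j=\ln(1/\mu_j)$. Decreasing $\mu_0$, one can assume that
$C_1\sum_{j\ge0}\mu_j\lambda_j\le1$. Define $j_0$ by $\mu_{j_0}\le N/\cL<2\mu_{j_0}$ at
$t=0$. Then $\mu_{j_0}\ge3in/\rho$ for large $\rho$.

In $Q$ one has $|v|/u=v^2/N$. Therefore \eqref{Ldot} and \eqref{EL} give
$\dot\cL\ge-C_2\cL$ whenever $N\ge\rho$ and $\cL\ge\rho$, where $C_2=C_2(\sigma)$. Put
$c_2=e^{-C_2}/4$ and fix $i$ so large that
\[
 M(3in)^{-2}\le c_2/2,\qquad 3in\,c_2\ge2 .
\]
For large $\rho$, as long as $\cL\ge c_2\rho^2$, condition \eqref{high} holds for all $\mu_j$
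with $j\le j_0$. During this time Lemma~\ref{ratio} gives $N>\mu_{j_0}\cL/2\ge\rho$, and so
$\cL\ge\rho^2e^{-C_2t}/3$. It follows that $\cL\ge c_2\rho^2$ for all $t\in[0,1]$.

Applying Lemma~\ref{ratio} successively with $\mu=\mu_{j_0},\dots,\mu_1$, one finds a moment
$t\le1$ at which $N/\cL\ge\mu_0$. By the same lemma with $\mu=\mu_0$, the separatrix then
cannot leave $Q$ while $\cL\ge M(\rho\lambda_0+\mu_0^{-2})$. So it reaches $v=0$ with
$\cL\le2M\lambda_0\rho$.
\end{prf}

\subsection{Capture by the equilibria}

\begin{lem}\label{capture}
For every $C_*>0$ there is $q_0>0$ such that, for $0<q<q_0$ and large $\rho$, the equilibrium
$S_1$ is exponentially stable and attracts every point with $u>0$, $v=0$, $\cL\le C_*\rho$.
\end{lem}

\begin{prf}
Put $\nu=\rho^{-1/2}$, $b=u_*^2/\rho$, and
\[
 \varphi=\ln\frac u{u_*},\qquad \zeta=\nu(w-w_*),\qquad \eta=\frac{uv}\rho,\qquad
 \eta_*=\theta b,\qquad \chi=\eta-\eta_* .
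\]
For small $q$ and $\nu$ one has $1/2\le b\le2$ and $0<\eta_*\le q/s$. System \eqref{sys}
becomes
\[
 \dot\varphi=\frac\zeta\nu-\frac pb\bigl(\eta e^{-2\varphi}-\eta_*\bigr),\qquad
 \dot\zeta=-\frac{F(\varphi,\eta)}\nu-\zeta,\qquad
 \dot\eta=-2s\eta+qbe^{2\varphi}-\frac pb\,\eta^2e^{-2\varphi},
\]
where
\[
 F(\varphi,\eta)=b(e^{2\varphi}-1)-\frac{\eta^2e^{-2\varphi}-\eta_*^2}{b}.
\]
The points in question have $\eta=0$ and $|\varphi|,|\zeta|\le K_0$, where $K_0$ depends only
on $C_*$.

For $K>K_0$ consider the box
\[
 |\varphi|\le K,\qquad |\zeta|\le K,\qquad 0\le\eta\le2qe^{2K}/s .
\]
On its two faces $\eta={\rm const}$ the field points inward. Write
$\varrho^2=\varphi^2+\zeta^2+\chi^2$. In the box, with constants depending only on $K$ and
$\sigma$,
\[
 F=b(e^{2\varphi}-1)+O(q\varrho),\qquad \dot\chi=-2s\chi+O(q\varrho),\qquad
 \eta e^{-2\varphi}-\eta_*=\chi e^{-2\varphi}+O(q\varrho).
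\]
For $B\ge1$ let us take the Lyapunov function
\[
 \mathcal M=\frac{\zeta^2}2+\int_0^\varphi F(\psi,\eta)\,d\psi+\frac\nu2\,\varphi\zeta+B\chi^2 .
\]
It satisfies
\[
 \mathcal M=\frac{\zeta^2}2+\frac b2\bigl(e^{2\varphi}-2\varphi-1\bigr)+B\chi^2
 +O\bigl((q+\nu)\varrho^2\bigr).
\]
In its derivative the terms of order $1/\nu$ cancel. The derivative of the integral with
respect to $\eta$ is $O(q\varrho)$. Thus
\[
 \dot{\mathcal M}=-\frac{\zeta^2}2-\frac b2\,\varphi(e^{2\varphi}-1)
 -p(1-e^{-2\varphi})\chi-4sB\chi^2+O\bigl((Bq+\nu)\varrho^2\bigr).
\]

Let us choose the constants in order. First take $K$ so large that
\[
 \min\Bigl(\frac{K^2}2,\frac{2K-1}4\Bigr)>\frac{K_0^2}2+e^{2K_0}+2K_0+2 .
\]
In the box $\varphi(e^{2\varphi}-1)\ge c\varphi^2$ and $|1-e^{-2\varphi}|\le C|\varphi|$, with
$c,C$ depending on $K$. So one can next take $B$ so large that the explicit terms of
$\dot{\mathcal M}$ are at most $-c\varrho^2$. Finally take $q$ and $\nu$ so small that the
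remainders do not matter. Then $\mathcal M$ is comparable to $\varrho^2$ and
$\dot{\mathcal M}\le-c\varrho^2$. Moreover, since $\chi=O(q)$, the initial value of
$\mathcal M$ is smaller than its values on the faces $|\varphi|=K$ and $|\zeta|=K$. Hence
the solution stays in the box and tends exponentially to $S_1$, which is an interior point
of the box.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{T4}]
Take $C_*$ from Lemma~\ref{descent} and $q_0\le n$ from Lemma~\ref{capture}, and put
$\bar a_0=(\sigma-1+2q_0)^{-2}$. The assumption on $a_0$ then means that $0<q<q_0$. By these
two lemmas and symmetry, for large $R$ the equilibria $S_{1,2}$ are asymptotically stable
and attract the separatrices. Their basins are open.

By the Grobman--Hartman theorem, a trajectory that starts close enough to $S_0$ either
tends to $S_0$ or passes as close as desired to a prescribed point of one of the two
separatrices. In the latter case it tends to $S_1$ or $S_2$. So all trajectories from small
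neighborhoods of $S_0$, $S_1$, $S_2$ tend to equilibria. Hence these neighborhoods do not
meet the basin of the cycle, and the limit sets of these trajectories do not meet
$\mathcal K$.
\end{prf}

The stability of the cycle and of $S_{1,2}$, and the convergence of the separatrices,
persist under small changes of $(\sigma,a_0,R)$. So hidden attractors exist on an open
unbounded set of parameters.

\section{Conclusions}

For $\sigma>1$ the curve $a_0(\sigma-1)^2=1$ is the exact boundary of the region in which
the Glukhovsky--Dolzhansky system is globally stable at all Rayleigh numbers. Everywhere
below this curve, strong heating produces a stable cycle and a chaotic set whose entropy
grows without bound. Just below it these regimes are hidden: all trajectories from the
neighborhoods of equilibria still converge to equilibria. Thus the coexistence of stable
equilibria with hidden oscillations, found numerically in \cite{LKM}, is established
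analytically for a whole interval of $a_0$ and all large $R$.

The hidden attractor obtained here is periodic, and the chaotic set is not claimed to be
attracting. The thresholds for $R$ and the number $\bar a_0$ are not computed. Therefore
the theorems do not verify the particular attractors of \cite{LKM}, although their
parameters ($\sigma=4$, $a_0\approx0.029$ and $a_0\approx0.042$) do satisfy
$a_0(\sigma-1)^2<1$. The case $\sigma\le1$ is not considered.

\end{document}
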